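\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\BZ{\mathbb Z}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\calC{\mathcal C}
\def\calH{\mathcal H}
\def\calU{\mathcal U}
\def\SL{\mathrm{SL}}
\def\s{\sigma}
\def\ts{\tilde\sigma}
\def\tq{\tilde q}
\def\ve{\varepsilon}
\def\Om{\Omega}
\def\e{\mathbf e}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\diag{\operatorname{diag}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title[Modularity of the generalised $q$-hypergeometric equation]{A short proof
of the modularity of the generalised $q$-hypergeometric equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

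\begin{abstract}
Garoufalidis and Wheeler proved that the fundamental solutions at $0$ and $\infty$
of the generalised $q$-hypergeometric equation have the same $\SL_2(\BZ)$-cocycle,
and that this cocycle extends to a cut plane. We deduce both statements from one
observation: the Lagrange bracket with a state integral sends solutions of the
equation to solutions of its modular transform. This replaces the factorisation of
the state integral, the self-duality of the equation and its connection formula.
The proof covers $|q|<1$, $|q|>1$ and all resonant parameters.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

\subsection{Summary}

The main theorem of Garoufalidis and Wheeler~\cite[Thm.1.4]{GW} concerns the
generalised $q$-hypergeometric equation $Lf=0$, where
\be
\label{L}
L=P(\s)-tQ(\s),\qquad
P(x)=\prod_{j=0}^{r-1}(1-q^{-1}b_jx),\qquad
Q(x)=\prod_{i=1}^{r}(1-a_ix),
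\ee
$b_0=q$ and $(\s f)(t)=f(qt)$. It says that the bases of solutions at $t=0$ and
$t=\infty$ define the same cocycle, and that this cocycle, at first defined for
$q=e^{2\pi i\tau}$ with $\tau\notin\BR$, continues across a real ray. We prove it
in three steps. Let $\tilde L$ be the transform of $L$ under $\tau\mapsto-1/\tau$.

\begin{itemize}
\item
A state integral $K$, which is analytic across $\tau>0$, is annihilated both by
$\tilde L$ and by the adjoint of $L$.
\item
For formal reasons, the Lagrange bracket $u\mapsto[K,u]$ then takes solutions of
$L$ to solutions of $\tilde L$.
\item
A Frobenius solution is determined by its leading coefficient, and for $[K,u]$
that coefficient comes from a single residue.
\end{itemize}

The bracket $[K,u]$ is a combination of $u,\s u,\dots,\s^{r-1}u$ whose coefficients
do not depend on $u$. Up to a common factor, these coefficients form the first row
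of the cocycle for either basis. The two halves of the theorem therefore follow
together.

\subsection{Earlier work}

The proof in~\cite{GW} has three substantial inputs. A state integral is factorised
into $q$-series and $\tq$-series by summing its residues over $r$ two-dimensional
cones, following Garoufalidis--Kashaev~\cite{GK}. One of the factors is turned into
an inverse fundamental matrix by the duality relations of Beukers--Jouhet~\cite{BJ},
which are reproved in~\cite[Prop.3.1]{GW}. The two cocycles are then compared by the
connection formula~\cite[Eqn.(4.5.2)]{GR}, or by a second
factorisation~\cite[Rem.3.4]{GW}. The duality relations have a short proof by
Feng--Kuznetsov--Yang~\cite{FKY} and a generalisation by Karp--Zhang~\cite{KZ}.
Factorisation followed by duality is also the method of
An--Garoufalidis--Li~\cite{AGL} for the $(-2,3,7)$ pretzel knot.

Here none of these three identities is quoted or reproved. Every contour that we
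move crosses finitely many poles, and we need no summation or transformation formula
for ${}_r\phi_{r-1}$. Apart from standard complex analysis, we quote only the
properties of Faddeev's function listed in Section~\ref{sub.D}.

Several ingredients are borrowed. Our integral is a variant of the one in~\cite{GW}.
Such integrals and their difference equations go back to Nishizawa--Ueno~\cite{NU}
and to Takeyama~\cite{Ta}, who uses both periods. Moving the contour in the two
directions, and evaluating a $\s$-invariant function by a limit, both occur
in~\cite[Sec.3]{GW}. The Lagrange bracket is classical, and its coefficients resemble
the gauge matrix in the proof of~\cite[Prop.3.1]{GW}.
Garoufalidis--Radchenko--Wheeler~\cite{GRW} give a formula of the same general shape
as~\eqref{explicit} below for the cocycle of one-dimensional Nahm sums. What appears
to be new is the use of the bracket with $K$ as a map between the two solution
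spaces, in place of the three inputs above.

\subsection{Definitions}
\label{sub.def}

Let $\e(z)=e^{2\pi iz}$, and write $q=\e(\tau)$, $t=\e(z)$, $a_i=\e(\alpha_i)$ and,
for $j\geq1$, $b_j=\e(\beta_j)$. Let $\ve=\pm1$ be the sign of $\Im\tau$. As
in~\cite{GW}, when $|q|>1$ we read $(x;q)_\infty$ as $1/(q^{-1}x;q^{-1})_\infty$ and
the constant $(q;q)_\infty$ as $1/(q^{-1};q^{-1})_\infty$. With
$\theta(t)=(qt;q)_\infty(t^{-1};q)_\infty(q;q)_\infty$, put
\be
\label{wk}
\begin{aligned}
w(x)&=\frac{\prod_j(b_jx;q)_\infty}{\prod_i(a_ix;q)_\infty},&\qquad
k(t,x)&=\frac{(q;q)_\infty^3\,\theta(t/x)}{\theta(t)\,\theta(1/x)},\\
F(t,x)&=\sum_{n\geq0}\frac{w(q^nx)}{w(x)}\,t^n,&
G(t,x)&=\sum_{n\leq0}\frac{w(q^nx)}{w(x)}\,t^n .
\end{aligned}
\ee
The coefficients of $F$ and $G$ are rational functions, since
$w(qx)/w(x)=Q(x)/P(qx)$. At the roots $\xi_j=q/b_j$ of $P$ and $\eta_i=1/a_i$ of $Q$,
the series $F(t,\xi_j)$ and $G(t,\eta_i)$ are ${}_r\phi_{r-1}$ series. Define
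$w^*(x)\neq0$ and $\omega(x)\in\BZ$ by $w(xy)\sim w^*(x)(1-y)^{\omega(x)}$ as
$y\to1$. In this notation the solutions of~\cite[Sec.1.4]{GW} are $f_0=F(t,1)$ and
\be
\label{fg}
f_j=\frac{w^*(\xi_j)}{w^*(1)}\,k(t,\xi_j)F(t,\xi_j),\qquad
g_i=-\frac{w^*(\eta_i)}{w^*(1)}\,k(t,\eta_i)G(t,\eta_i),
\ee
for $1\leq j<r$ and $1\leq i\leq r$. The fundamental matrices are $U=(\s^mf_j)$ and
$V=(\s^mg_i)$, with rows indexed by $0\leq m<r$, and their weights are
$\kappa_U=(0,\ve,\dots,\ve)$ and $\kappa_V=(0,\dots,0)$.

An element $\gamma\in\SL_2(\BZ)$ with bottom row $(c,d)$ acts on
$p=(z,\alpha,\beta,\tau)$ by sending $\tau$ to $\gamma\tau$ and dividing the other
coordinates by $c\tau+d$. Set
\be
\label{Om}
\Om_{U,\gamma}(p)=U(\gamma p)\,\diag\bigl((c\tau+d)^{-\kappa_U}\bigr)\,U(p)^{-1},
\ee
and likewise for $V$. Both satisfy the cocycle relation
$\Om_{\gamma\gamma'}(p)=\Om_\gamma(\gamma'p)\,\Om_{\gamma'}(p)$. Let
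$\BC_\gamma=\{\tau: c\tau+d\notin(-\infty,0]\}$ if $c\neq0$, and
$\BC_\gamma=\BC\setminus\BR$ if $c=0$. Finally, let $\calH$ be the family of
hyperplanes $\ell=m+n\tau$ with $m,n\in\BZ$, where $\ell$ is $z$, or
$z+\sum\alpha_i-\sum\beta_j$, or the difference of two members of the list
$0,\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_{r-1}$.

\subsection{The modularity theorem}

\begin{theorem}[{\cite[Thm.1.4]{GW}}]
\label{thm.main}
For every $\gamma\in\SL_2(\BZ)$ we have $\Om_{U,\gamma}=\Om_{V,\gamma}$. This matrix
extends to a meromorphic function of $p\in\BC^{2r}\times\BC_\gamma$, with poles only
along members of $\calH$.
\end{theorem}

The equation is \emph{resonant} when two of the $a_i,b_j$ have ratio in $q^\BZ$. In
that case $U$ and $V$ are formed from Laurent coefficients, as described in
Section~\ref{sec.res}.

\begin{theorem}
\label{thm.res}
Fix integers $m_i,n_j$ and put $a_i=q^{m_i}\e(\alpha_i)$ and $b_j=q^{n_j}\e(\beta_j)$
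for $i,j\geq1$. Restrict $(\alpha,\beta)$ by any set of equalities among
$0,\alpha_i,\beta_j$. Then Theorem~\ref{thm.main} holds for this family, with $\calH$
replaced by the hyperplanes that it cuts out there.
\end{theorem}

Three comments relate these statements to~\cite{GW}.

\noindent 1.
Theorem~\ref{thm.main} is modularity in the sense of~\cite[Def.1.1]{GW}, with
$S_\gamma=\{0,\sum\beta_j-\sum\alpha_i\}$. The other members of $\calH$ do not involve
$z$ and correspond to resonant parameters.

\noindent 2.
For $|q|<1$ the weights are those of~\cite{GW}. For $|q|>1$ the convention above
inverts $\theta$ and $(q;q)_\infty$. This changes the sign of their weights and
accounts for $\ve$.

\noindent 3.
The resonant case is asserted in~\cite[Sec.1.4]{GW} and illustrated there for $r=2$.
The three examples from Chern--Simons theory in~\cite[Sec.1.5]{GW} are separate
results, which we do not treat.

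\section{Preliminaries}

Let $S=\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$ and
$T=\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$. A tilde means that $p$
is replaced by $Sp$. Throughout,
\[
\zeta=z/\tau,\qquad \tilde t=\e(\zeta),\qquad \tq=\e(-1/\tau),\qquad
x=\e(s),\qquad \tilde x=\e(s/\tau),
\]
$\Lambda=\BZ+\tau\BZ$ and $\Lambda_+=\BZ_{\geq0}+\tau\BZ_{\geq0}$. On functions of
$z$, the operator $\s$ is the shift $z\mapsto z+\tau$ and $\ts$ is the shift
$z\mapsto z-1$. Thus $\s$ fixes $\tilde t$ and $\ts$ fixes $t$.

\subsection{The Faddeev quantum dilogarithm}
\label{sub.D}

For $\Re\tau>0$ and $0<\Re s<1+\Re\tau$, let
\[
D(s)=\exp\Bigl(-\int_{\BR+i0}\frac{e^{sv}}{(e^v-1)(e^{\tau v}-1)}\frac{dv}{v}\Bigr).
\]
This is $1/\Phi_{\mathsf b}(is/\mathsf b-i(\mathsf b+\mathsf b^{-1})/2)$, where
$\Phi_{\mathsf b}$ is Faddeev's function and $\mathsf b^2=\tau$. We use the following
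classical facts; see~\cite{Fa} and~\cite[App.A]{AK}. The function $D$ is meromorphic
in $(s,\tau)\in\BC\times\BC_S$. Its divisor consists of simple poles along the lines
$s\in-\Lambda_+$ and simple zeros along the lines $s\in1+\tau+\Lambda_+$. It satisfies
\begin{gather}
\label{Dprod}
D(s)=\frac{(\tq\tilde x;\tq)_\infty}{(x;q)_\infty}\qquad(\tau\notin\BR),\\
\label{Dfun}
D(s+\tau)=(1-x)D(s),\qquad D(s+1)=(1-\tilde x)D(s).
\end{gather}
For $\Re\tau>0$ there is a constant $C(\tau)\neq0$ such that, locally uniformly in
$\tau$ and $\Re s$,
\be
\label{Dasy}
D(s)\to1\quad(\Im s\to+\infty),\qquad
D(s)\sim C(\tau)\,\e\Bigl(\frac{s(s-1-\tau)}{2\tau}\Bigr)\quad(\Im s\to-\infty).
\ee

\subsection{The Lagrange bracket}

For a polynomial $R(x)=\sum R_nx^n$ and two functions $K,u$ of $z$, put
\[
[K,u]_R=\sum_nR_n\sum_{m=1}^n\s^{-m}(K\,\s^nu),\qquad
[K,u]=[K,u]_P-[tK,u]_Q .
\]
Applying $\s-1$ makes the inner sum telescope, which gives Lagrange's identity
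\be
\label{lagrange}
(\s-1)[K,u]=K\,Lu-u\,L^*K,\qquad L^*K=P(\s^{-1})K-Q(\s^{-1})(tK).
\ee
On exponentials the inner sum is geometric. With $x'=\e(s')$, and with the quotient
read as $R'(x)$ when $x'=x$, we get
\be
\label{expo}
[\e(-s'\zeta),\e(s\zeta)]_R=x'\,\frac{R(x)-R(x')}{x-x'}\;\e((s-s')\zeta).
\ee
The bracket is bilinear over $\s$-invariant functions, and $\ts[K,u]=[\ts K,\ts u]$.
Writing $L=\sum_{n=0}^rA_n(t)\s^n$, we have
\be
\label{Kn}
[K,u]=\sum_{n=0}^{r-1}K_n\,\s^nu,\qquad K_n=\sum_{m=1}^{r-n}\s^{-m}(A_{n+m}K).
\ee

\subsection{Reduction to $S$}

Call a matrix function of $p$ \emph{admissible over} $X\subset\BC$ if it and its
inverse are meromorphic for $\tau\in X$, with each component of their polar divisors
contained in a member of $\calH$. The family $\calH$ is $\SL_2(\BZ)$-invariant, so
admissibility is preserved by products, inverses and the substitutions
$p\mapsto\gamma p$. The next lemma is~\cite[Thm.1.2(c)]{GW} with the poles included.
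An induction replaces the continued fractions used there.

\begin{lemma}
\label{lem.S}
If $\Om$ is a cocycle with $\Om_T=I$ and $\Om_S$ is admissible over $\BC_S$, then
every $\Om_\gamma$ is admissible over $\BC_\gamma$.
\end{lemma}

\begin{proof}
Since $S$ and $T$ generate $\SL_2(\BZ)$, every $\Om_\gamma$ is admissible over
$\BC\setminus\BR$. This settles $c=0$. For $c>0$ we use induction on $c$. Choose
$\gamma'=\bigl(\begin{smallmatrix}c&d\\c'&d'\end{smallmatrix}\bigr)\in\SL_2(\BZ)$
with $0\leq c'<c$. Then $\gamma\in T^\BZ S\gamma'$, so
$\Om_\gamma(p)=\Om_S(\gamma'p)\,\Om_{\gamma'}(p)$, and $\Om_{\gamma'}=I$ if $c'=0$.
If $c\tau+d>0$, then $c(c'\tau+d')=c'(c\tau+d)+1>0$ and hence $\gamma'\tau>0$. Both
factors are therefore admissible over $\BC_\gamma$.

For $c<0$ use $\Om_\gamma(p)=\Om_{\gamma^{-1}}(\gamma p)^{-1}$. The lower left entry
of $\gamma^{-1}$ is $-c$, and its automorphy factor at $\gamma\tau$ is
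$(c\tau+d)^{-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}
\label{sec.proof}

\subsection{Solutions}
\label{sub.sol}

Put $\lambda_0=0$, $\lambda_j=\tau-1-\beta_j$, $\mu_i=-\alpha_i$ and
$\nu=\sum\mu_i-\sum\lambda_j$. These logarithms serve for $L$ and $\tilde L$ at once:
\be
\label{logs}
\xi_j=\e(\lambda_j),\qquad \tilde\xi_j=\e(\lambda_j/\tau),\qquad
\eta_i=\e(\mu_i),\qquad \tilde\eta_i=\e(\mu_i/\tau).
\ee
The parameters are \emph{generic} if no two of the $\lambda_j,\mu_i$ are congruent
modulo $\Lambda$.

Let $L^{(x)}=P(x\s)-tQ(x\s)$, so that $L(\e(s\zeta)h)=\e(s\zeta)L^{(x)}h$. Comparing
coefficients gives
\be
\label{frob}
L^{(x)}F(t,x)=P(x),\qquad L^{(x)}G(t,x)=-tQ(x).
\ee
For generic parameters, $P(q^n\xi_j)$ and $Q(q^{-n}\eta_i)$ are nonzero for $n\geq1$.
Hence every power series in $t$ annihilated by $L^{(\xi_j)}$ is a constant multiple
of $F(t,\xi_j)$, and every power series in $t^{-1}$ annihilated by $L^{(\eta_i)}$ is
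a constant multiple of $G(t,\eta_i)$.

For $|q|\neq1$ the ratio test shows that $F$ converges near $t=0$ and $G$ near
$t=\infty$. The extreme coefficients of $L$ are
\be
\label{extreme}
A_0=1-t,\qquad A_r=(-1)^r\,\frac{1-t\,\e(-\nu)}{\xi_0\cdots\xi_{r-1}},
\ee
so~\eqref{frob} continues $F(t,\xi_j)$ and $G(t,\eta_i)$ to all $z$, with poles only
along $\calH$. The matrices $U$ and $V$ are invertible: once the prefactors
in~\eqref{fg} are removed, they tend to Vandermonde matrices at $0$ and $\infty$
respectively.

It remains to transform these prefactors. By~\eqref{Dprod},
\be
\label{psi}
\psi(s):=\frac{\prod_jD(s-\lambda_j+\tau)}{\prod_iD(s-\mu_i+1)}
=\frac{\tilde w(\tilde x)}{w(x)} .
\ee
For generic parameters, $\psi$ is finite and nonzero at every $\lambda_j$ and $\mu_i$.
We have
\be
\label{prefactors}
\tilde w^*(\tilde x)=\tau^{\omega(x)}\psi(s)\,w^*(x),\qquad
\tilde k(\tilde t,\tilde x)=\tau^{\ve}\,\e(-s\zeta)\,k(t,x).
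\ee
The first identity holds wherever $\psi(s)\neq0,\infty$, by taking leading terms
in~\eqref{psi}. The second is the usual transformation law of Kronecker's function.
Indeed, its two sides have the same divisor in $z$ and the same multipliers $1$ and
$\tilde x$ under $\s$ and $\ts$. They also have the same leading term at $z=0$, where
$k\sim(2\pi i\ve z)^{-\ve}$.

\subsection{State integral}

Let $\Re\tau>0$ and define
\be
\label{K}
K(z)=\int_{\calC}\varphi(s)\,\e(-s\zeta)\,ds,\qquad
\varphi(s)=\frac{\prod_jD(s-\lambda_j)}{\prod_iD(s-\mu_i+1)} .
\ee
The contour $\calC$ is an upward vertical line, indented so that the \emph{left poles}
$\lambda_j-\Lambda_+$ lie to its left and the \emph{right poles}
$\mu_i+\tau+\Lambda_+$ to its right. Such a contour exists unless it is
\emph{pinched}, that is, unless some $\lambda_j-\mu_i$ lies in $\tau+\Lambda_+$.
By~\eqref{Dasy}, the integral converges at its upper end for $\Re\zeta<0$ and at its
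lower end for $\Re\zeta>\Re((\nu-r)/\tau)$. By~\eqref{Dfun},
\be
\label{phifun}
P(x)\varphi(s)=Q(x)\varphi(s+\tau)=\psi(s),\qquad
\tilde P(\tilde x)\varphi(s)=\tilde Q(\tilde x/\tq)\varphi(s+1)=:\chi(s).
\ee

\begin{lemma}
\label{lem.K}
The integral $K$ continues to a meromorphic function of $(z,\lambda,\mu,\tau)$ for
$\Re\tau>0$. Its poles lie along $z\in\Lambda$, $z\in\nu+\Lambda$ and the pinching
hyperplanes, and
\[
L^*K=0,\qquad \tilde LK=0 .
\]
\end{lemma}

\begin{proof}
Cut $\calC$ at a point $s_0$ far up into an upper half $\calC_+$ and a lower half
$\calC_-$. The corresponding integrals $K_\pm$ each converge on a half-plane.
The operators $\s^{-1}$ and $\ts$ multiply $\e(-s\zeta)$ by $x$ and $\tilde x$.
Multiplying it by $t$ or $\tilde t$ replaces $s$ by $s-\tau$ or $s-1$.
So~\eqref{phifun} gives
\begin{align*}
L^*K_\pm&=\Bigl(\int_{\calC_\pm}-\int_{\calC_\pm-\tau}\Bigr)\psi(s)\e(-s\zeta)\,ds
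=\pm\int_{s_0}^{s_0-\tau}\psi(s)\e(-s\zeta)\,ds,\\
\tilde LK_\pm&=\Bigl(\int_{\calC_\pm}-\int_{\calC_\pm-1}\Bigr)\chi(s)\e(-s\zeta)\,ds
=\pm\int_{s_0}^{s_0-1}\chi(s)\e(-s\zeta)\,ds .
\end{align*}
No residues occur, because the left poles of $\psi$ and $\chi$ lie in
$\lambda_j-\tau-\Lambda_+$ and $\lambda_j-1-\Lambda_+$ respectively, while their right
poles are those of $\varphi$.

The right sides are entire in $z$. By~\eqref{extreme}, the first line therefore
continues $K_+$ and $K_-$ to all $z$, with poles in $\Lambda$ and $\nu+\Lambda$
respectively. The sum $K=K_++K_-$ is independent of the choices and satisfies both
equations. Away from pinching, one contour serves for all nearby parameters. Near a
pinch, use a fixed contour that leaves finitely many left poles on its right, and add
$2\pi i$ times their residues, which are meromorphic in all the variables.
\end{proof}

\subsection{The bracket with the state integral}

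\begin{proposition}
\label{prop.key}
For $\Re\tau>0$ and $\tau\notin\BR$, we have
\[
[K,\e(\lambda_j\zeta)F(t,\xi_j)]=\psi(\lambda_j)\,\tilde F(\tilde t,\tilde\xi_j),
\qquad
[K,\e(\mu_i\zeta)G(t,\eta_i)]=\psi(\mu_i)\,\tilde G(\tilde t,\tilde\eta_i).
\]
\end{proposition}

\begin{proof}
Let $H=[K,u]$ be either left side, with $s=\lambda_j$ or $s=\mu_i$ accordingly. Since
$Lu=L^*K=0$, Equation~\eqref{lagrange} shows that $H$ is a function of $\tilde t$.
Since $\ts u=\tilde x^{-1}u$, we have $[\ts K,u]=\tilde x\,\ts H$, and so
\[
\tilde L^{(\tilde x)}H=[\tilde LK,u]=0 .
\]
By the uniqueness statement of Section~\ref{sub.sol}, it suffices to show that $H$
tends to $\psi(s)$ as $\tilde t\to0$ in the first case, and as $\tilde t\to\infty$ in
the second. Thus we let $\Im\zeta\to\pm\infty$ with $-1\leq\Re\zeta\leq0$.

Both identities are meromorphic in $(\lambda,\mu)$. By the identity theorem we may
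take generic parameters with $\Re\lambda_l=0$ and $\Re\mu_l=-N$ for all $l$, and with
imaginary parts in $(-1,1)$. For large $N$ the integral~\eqref{K} converges on
$-r-1\leq\Re\zeta\leq-1$, which covers all the values of $K$ that enter the bracket.
By~\eqref{phifun},
\[
K=\int_{\calC}\frac{\psi(s)}{P(x)}\,\e(-s\zeta)\,ds,\qquad
tK=\int_{\calC-\tau}\frac{\psi(s)}{Q(x)}\,\e(-s\zeta)\,ds .
\]
Fix $0<\delta<\min(1,\Re\tau)$. Move the first contour into $\Re s\leq-\delta$,
keeping the right poles on its right, so that it crosses only the $r$ poles
$\lambda_l$. Move the second into $\Re s\geq-N+\delta$, keeping the left poles on its
left, so that it crosses only the $r$ poles $\mu_l$. Since
$|\e(-s\zeta)|=|\e(-s\Re\zeta)|\,e^{2\pi\Re s\,\Im\zeta}$, the remaining integrals are
exponentially smaller than the residues. Hence
\begin{align*}
K&=\sum_l\Bigl(\frac{\psi(\lambda_l)}{\xi_lP'(\xi_l)}+o(1)\Bigr)\e(-\lambda_l\zeta)
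&&(\Im\zeta\to+\infty),\\
-tK&=\sum_l\Bigl(\frac{\psi(\mu_l)}{\eta_lQ'(\eta_l)}+o(1)\Bigr)\e(-\mu_l\zeta)
&&(\Im\zeta\to-\infty).
\end{align*}
In the first case $t\to0$ and $u=(1+o(1))\e(\lambda_j\zeta)$, and the functions
$\e((\lambda_j-\lambda_l)\zeta)$ are bounded. So $[tK,u]_Q\to0$. By~\eqref{expo},
only the term $l=j$ survives in $[K,u]_P$, and it tends to $\psi(\lambda_j)$. In the
second case $t\to\infty$, and in the same way $[K,u]_P\to0$ and
$[-tK,u]_Q\to\psi(\mu_i)$.
\end{proof}

\subsection{The cocycle}

Let $u$ be one of the solutions~\eqref{fg}, with $x=\xi_j$ or $x=\eta_i$. The function
$\e(-s\zeta)k(t,x)$ is $\s$-invariant, so it can be taken out of the bracket.
Proposition~\ref{prop.key} and Equation~\eqref{prefactors} then give
\be
\label{transform}
[K,u]=\psi(0)\,\tau^{-\kappa}\,\tilde u
\ee
with $\kappa=\ve+\omega(x)-\omega(1)$. The pair $(\omega(\xi_j),\omega(\eta_i))$ is
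$(0,-1)$ for $|q|<1$ and $(-1,0)$ for $|q|>1$, and $\xi_0=1$. So $\kappa=\ve$ for
$f_j$ and $\kappa=0$ for $g_i$. For $u=f_0$, Equation~\eqref{transform} with
$\kappa=0$ is the case $j=0$ of the proposition. These are exactly the weights
$\kappa_U$ and $\kappa_V$.

Now apply $\ts^m$ to~\eqref{transform}. As $\ts$ fixes $u$, Equation~\eqref{Kn} gives
\be
\label{explicit}
\Om_{U,S}=\Om_{V,S}=\frac1{\psi(0)}\,\bigl(K_n(z-m)\bigr)_{0\leq m,n<r}
\qquad(\Re\tau>0,\ \tau\notin\BR).
\ee
By analytic continuation $\Om_{U,S}=\Om_{V,S}$ for all $\tau\notin\BR$. Also
$\Om_{U,T}=\Om_{V,T}=I$, because $U$ and $V$ depend only on $t,a,b,q$. Hence the two
cocycles are equal. By Lemma~\ref{lem.K}, the right side of~\eqref{explicit} continues
$\Om_S$ across $\tau>0$, with poles only along $\calH$.

To apply Lemma~\ref{lem.S}, we must also locate the poles for $\Re\tau\leq0$ and those
of the inverse. Let $W=(\xi_j^mF(q^mt,\xi_j))_{m,j}$. For $\tau\notin\BR$ we have
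\[
\Om_S=\tilde W\,\diag\Bigl(\frac{\psi(\lambda_j)\e(-\lambda_j\zeta)}{\psi(0)}\Bigr)W^{-1},
\qquad
\det W=\frac{(t\,\e(-\nu);q)_\infty}{(t;q)_\infty}\prod_{j<l}(\xi_l-\xi_j).
\]
The first formula follows from~\eqref{prefactors}. In the second, the two sides are
power series in $t$ with the same constant term, and by~\eqref{extreme} the shift $\s$
multiplies both by $(1-t)/(1-t\,\e(-\nu))$. Thus $\Om_S$ is admissible over
$\BC\setminus\BR$. Moreover
\[
\det\Om_S=\frac{D(z-\nu+1)}{D(z+1)}\,
\prod_{j<l}\frac{\tilde\xi_l-\tilde\xi_j}{\xi_l-\xi_j}\,
\prod_j\frac{\psi(\lambda_j)\e(-\lambda_j\zeta)}{\psi(0)}
\]
vanishes only along $\calH$ for $\tau\in\BC_S$. So $\Om_S$ is admissible over $\BC_S$,
and Lemma~\ref{lem.S} gives Theorem~\ref{thm.main}. \qed

\section{Resonance}
\label{sec.res}

We deduce Theorem~\ref{thm.res} from Proposition~\ref{prop.key}. We describe $U$. For
$V$, replace $F,P,\xi_j,\lambda_j$ by $G,Q,\eta_i,\mu_i$ and expand in $t^{-1}$.

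Take $\lambda_0=0$, $\lambda_j=(1-n_j)(\tau-1)-\beta_j$ and
$\mu_i=-m_i(\tau-1)-\alpha_i$, so that~\eqref{logs} still holds. Fix a general point
of the family, with $\tau\notin\BR$. There, two of the $\lambda_j,\mu_i$ are congruent
modulo $\Lambda$ only if they differ by an integer multiple of $\tau-1$. Such a
multiple is not in $\tau+\Lambda_+$, so there is no pinching. Also $D(m+n\tau)$ is
finite and nonzero when $m+n=1$, so $\psi$ is regular and nonzero at every $\lambda_j$
and $\mu_i$.

\subsection{Solutions}

Let $\xi_j$ be a root of $P$ of multiplicity $h$. Put $s=\lambda_j+v$, let $n$ be the
order of $w(x)k(t,x)$ at $v=0$, and expand
\[
\calU(v)=\frac{w(x)}{w^*(1)}\,k(t,x)F(t,x)=\sum_lu_l\,v^{n+l}.
\]
By~\eqref{frob} we have $L\,\calU=O(v^{n+h})$, so $u_0,\dots,u_{h-1}$ are solutions.
Give $u_l$ the weight $\ve+n+l-\omega(1)$. Without resonance, these are the solutions
and weights of Section~\ref{sub.def}, up to numerical factors.

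As in the method of Frobenius, $u_l=\e(\lambda_j\zeta)\sum_{m\geq0}\pi_m(\zeta)t^m$,
where the $\pi_m$ are polynomials of bounded degree with $\s$-invariant coefficients
and $\pi_0$ has degree $l$. The $r$ solutions coming from all the roots thus have
distinct leading terms $\e(\lambda_j\zeta)\zeta^l$ along a general $\s$-orbit tending
to $t=0$. They are therefore independent over the $\s$-invariant functions, and they
define the fundamental matrix $U$. Again $\Om_{U,T}=I$.

\subsection{Proof of Theorem~\ref{thm.res}}

Let $\Re\tau>0$, fix a general $z$, and put
\[
E(s)=\psi(s)\tilde F(\tilde t,\tilde x)-[K,\e(s\zeta)F(t,x)].
\]
By~\eqref{psi} and~\eqref{prefactors},
\be
\label{defect}
\psi(0)\,\tau^{\omega(1)-\ve}\,\tilde{\calU}(v/\tau)-[K,\calU(v)]
=\frac{w(x)}{w^*(1)}\,k(t,x)\,\e(-s\zeta)\,E(s).
\ee
We claim that $E=O(v^h)$. To see this, let $(s,\lambda,\mu)$ vary freely, keeping
$\lambda_0=0$. By Proposition~\ref{prop.key}, $E$ vanishes along each hyperplane
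$s=\lambda_l$. Near our point its only possible poles are those of $F$ and $\tilde F$,
along the hyperplanes $s=\lambda_l-m(\tau-1)$ with $m\geq1$. Splitting off the constant
terms of the two series gives
\[
E(s)=\psi(s)-[K,\e(s\zeta)]+\tilde t\,\frac{Q(x)}{P(qx)}\,E(s+\tau-1).
\]
(For $G$ the last term is $\tilde t^{-1}P(x)Q(x/q)^{-1}E(s-\tau+1)$, and the
hyperplanes are $s=\mu_l+m(\tau-1)$.) Along the hyperplane with $m=1$, the zero of
$E(s+\tau-1)$ cancels the simple zero of $P(qx)$. By induction on $m$, none of these
hyperplanes is a pole of $E$.

Thus $E$ is holomorphic near our point. It vanishes on the $h$ distinct hyperplanes
$s=\lambda_l$ through that point, so it is divisible by the product of their
equations. Restricting to the family proves the claim.

The coefficient of $v^{n+l}$ in~\eqref{defect}, for $0\leq l<h$, now
gives~\eqref{transform} for $u_l$ with its assigned weight. Hence~\eqref{explicit}
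holds for the resonant $U$ and $V$, and their cocycles are equal. Their common $\Om_S$
is the restriction of the matrix of Section~\ref{sec.proof}, viewed as a function of
$(z,\lambda,\mu,\tau)$. That matrix is regular at our point, and it is invertible there
because $U$ is. Its restriction is therefore admissible over $\BC_S$ with respect to
the hyperplanes cut out by $\calH$. These again form an $\SL_2(\BZ)$-invariant family,
so Lemma~\ref{lem.S} applies. \qed

\end{document}
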